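\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}

\newcommand{\pd}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vol}{|\Lambda|}
\newcommand{\trip}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Prethermalization of Lattice Fermions]{On the Prethermalization of Weakly Interacting Lattice Fermions with Arbitrary Initial States}
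\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study free lattice fermions subject to a perturbation of size $\lambda$, and prove bounds that hold for every initial state, uniformly in the volume. The conserved charges of the free system are trivially almost conserved for times $t\ll\lambda^{-1}$. For a single band with real, finite-range hopping in any dimension, we determine exactly which translation invariant one-body charges outlive this time under all local perturbations, and we show that they survive for $t\ll\lambda^{-1-\kappa}$ with some $\kappa>0$. The perturbation may be disordered and time dependent. For the Hubbard model in dimensions $d\geq2$, and for general two-body interactions with the same hopping, we prove that the lifetime is at least of order $\lambda^{-3/2}/\log(1/\lambda)$. Finally, we show that the associated generalized Gibbs states are stable on the same time scales.
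\end{abstract}

\maketitle

\section{Introduction}

This work concerns the time for which a weakly interacting Fermi gas remembers the conservation laws of the free gas. The question belongs both to the theory of prethermalization and to quantum kinetic theory. Our approach combines dispersive estimates with operator norm bounds for polynomials in fermionic fields.

We consider fermions on a large discrete torus $\Lambda$, with Hamiltonian
\begin{equation}\label{Ham}
H=H_0+\lambda V,\qquad H_0=\sum_{k,\sigma}\omega(k)\,\hat c^*_{k\sigma}\hat c_{k\sigma},
\end{equation}
where $V$ is a sum of bounded local terms and $\lambda>0$ is small. The main example is the Hubbard model at weak coupling. The free dynamics conserves every mode occupation, and hence all of the extensive charges
\begin{equation*}
A=\sum_{k,\sigma}a(k)\,\hat c^*_{k\sigma}\hat c_{k\sigma}.
\end{equation*}
For $\lambda>0$, the Heisenberg equation gives the elementary bound
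\begin{equation}\label{Trivial}
\vol^{-1}\|A(t)-A\|\leq C\lambda t,
\end{equation}
so that $A$ is almost conserved for $t\ll\lambda^{-1}$.

The physical picture of prethermalization asserts more. The gas is expected to stay on a non-thermal plateau, described by a generalized Gibbs state, far beyond the time $\lambda^{-1}$, and to thermalize at times of order $\lambda^{-2}$. This was predicted for the Hubbard model by Moeckel and Kehrein \cite{MK}, and is supported by perturbative and numerical work, see \cite{KWE,BEGR,MRD}. However, \eqref{Trivial} cannot always be improved. Fagotti \cite{Fag}, and Bertini and Fagotti \cite{BF}, found free chains with non-commuting charges that move at times of order $\lambda^{-1}$. Other charges are expected to live much longer \cite{FC}. The problem is thus to decide which charges outlive the time $\lambda^{-1}$, and to prove that they do so uniformly in the volume.

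In this paper, we solve this problem for a single band with real, finite-range hopping. We call a charge \emph{central} if its symbol $a$ is a scalar in spin space and, when the hopping is bipartite, is odd under the particle-hole reflection of momentum space; see Definition \ref{DefCentral}. A charge that is not central is moved at time $\lambda^{-1}$ by some local perturbation. A central charge is almost conserved for $t\ll\lambda^{-1-\kappa}$, with $\kappa>0$, under every local perturbation. For the Hubbard model in dimensions $d\geq2$, the central charges satisfy
\begin{equation}\label{IntroBound}
\vol^{-1}\|A(t)-A\|\leq C\log(1/\lambda)\,\big(\lambda\sqrt t+\lambda^{3/2}t\big)
\end{equation}
for all $t\geq0$, on all tori of even side length at least $1/\lambda$. These are operator norm bounds, so the initial state may have any energy, density and correlations.

Rigorous results on prethermalization are available when the dominant part of the Hamiltonian has integer spectrum or the system is driven at high frequency, by work of Abanin, De Roeck, Ho, and Huveneers \cite{ADHH}, Kuwahara, Mori, and Saito \cite{KMS}, and Gallone \cite{Gal}. Yin and Lucas \cite{YL} treat systems with a spectral gap. The lifetimes obtained there are much longer than ours, but the arguments rely on the absence of low order resonances, and for the Hubbard model they apply at strong coupling. For \eqref{Ham} in $d\geq2$, resonant collisions are already present at first order. Surace and Motrunich \cite{SM} improve on \eqref{Trivial} for specially constructed perturbations, for which the charges admit local corrections.

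Kinetic theory for the Fermi gas aims at a detailed description of the time scale $\lambda^{-2}$. We refer to Hugenholtz \cite{Hug}, Erd\H os, Salmhofer, and Yau \cite{ESY}, Lukkarinen and Spohn \cite{LS}, C\'ardenas and Chen \cite{CC}, and the recent work of Madsen, Nam, Spohn, and Tran \cite{MNST}. This line of research starts from specially prepared states, such as quasi-free states or states close to equilibrium. A local comparison of the interacting and free dynamics is given in \cite{AHLT}. To our knowledge, no improvement of \eqref{Trivial} by a power of $\lambda$ that holds for all states was known, even for the Hubbard model. We emphasize that we do not reach the expected time $\lambda^{-2}$; see Remark \ref{FinalRem}.

Our proofs show that the time average of $[A,V]$ along the free flow is small in operator norm, relative to the volume. We bound a fermionic polynomial by the square sum of its derivatives of order at least two. The underlying fact, that the anticommutator of two odd polynomials has lower degree than their product, goes back to Erdahl \cite{Erd}. It was used to bound quartic Hamiltonians by Hastings and O'Donnell \cite{HO}, whose argument we extend in Lemma \ref{NormLemma}, and by Christiansen \cite{Chr}. Each derivative extracts a free wave, and a product of two or more waves disperses, except at one or two values of the total momentum. At these exceptional momenta, the commutator with a central charge produces a cancellation. To obtain the exponent in \eqref{IntroBound}, we also prove a Bessel inequality for quadratic operators, which removes a loss caused by van Hove singularities.

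The paper is organized as follows. Section \ref{SecPrelim} fixes the setting. In Sections \ref{SecLocal} to \ref{SecLocalProof}, we classify the charges that survive general local perturbations. In Sections \ref{SecTwo} to \ref{SecTwoProof}, we prove \eqref{IntroBound} for two-body interactions, and show that for the Hubbard model the list of surviving charges is complete. In Section \ref{SecStab}, we deduce the stability of generalized Gibbs states.

\section{Preliminaries}\label{SecPrelim}

Let $d\geq1$, let $L$ be even, and set $\Lambda=(\Z/L\Z)^d$ and $\Lambda^*=\frac{2\pi}{L}\Lambda\subset\tor^d=(\R/2\pi\Z)^d$. For $x\in\Lambda$ and a spin index $\sigma\in\{1,\dots,n\}$, let $c_{x\sigma}$ be the fermionic annihilation operator on Fock space. We write $\hat c_{k\sigma}=\vol^{-1/2}\sum_xe^{-ik\cdot x}c_{x\sigma}$ for $k\in\Lambda^*$, and $\cN$ for the particle number operator.

The dispersion relation in \eqref{Ham} is assumed to have the form
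\begin{equation}\label{Disp}
\omega(k)=\sum_{z\in\cZ}\omega_ze^{ik\cdot z},\qquad \omega_z=\omega_{-z}\in\R\setminus\{0\},
\end{equation}
where $\cZ=-\cZ$ is a finite subset of $\Z^d\setminus\{0\}$ that generates the group $\Z^d$. The last condition says that the hopping graph is connected. We call $\omega$ \emph{bipartite} if there is $q_*\in\tor^d$ with $e^{iq_*\cdot z}=-1$ for all $z\in\cZ$. In that case $q_*$ is unique, $q_*=-q_*\in\Lambda^*$, and $\omega(q_*-k)=-\omega(k)$.

\begin{defin}\label{DefCentral}
A \emph{charge} is an operator $A=\sum_{k,\sigma,\sigma'}a_{\sigma\sigma'}(k)\hat c^*_{k\sigma}\hat c_{k\sigma'}$, where $a$ is a trigonometric polynomial, independent of $L$, with values in the Hermitian $n\times n$ matrices. The charge is \emph{central} if $a$ is scalar and, in case $\omega$ is bipartite,
\begin{equation*}
a(k)+a(q_*-k)=0\qquad\text{for all }k\in\tor^d.
\end{equation*}
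\end{defin}

\begin{defin}\label{DefLocal}
A \emph{local perturbation} of range $r_0$ is a sum $V(t)=\sum_{x\in\Lambda}V_x(t)$, measurable in $t$, where $V_x(t)$ is a self-adjoint even polynomial in the operators $c_{y\sigma},c^*_{y\sigma}$ with $|y-x|\leq r_0$, and $\|V_x(t)\|\leq1$.
\end{defin}

Every charge commutes with $H_0$. We let $U(t)$ be the propagator of $H_0+\lambda V(t)$ with $U(0)=1$, and set $A(t)=U(t)^*AU(t)$. The following conventions are used throughout.
\begin{enumerate}[label=\textbullet]
\item $X\lesssim Y$ means $X\leq CY$. The constant may depend on $d,n,\omega,a$ and on the range of the perturbation, but never on $\lambda$, $t$ or $L$.
\item We assume $t\geq0$, $0<\lambda\leq\lambda_0$ and $L\geq1/\lambda$. Here $\lambda_0>0$ is a small constant with the same dependence as $C$.
\item On $\Z^d$, $\Lambda$ and $\tor^d$, $|\cdot|$ is the distance to the origin in the maximum norm.
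\item For an operator $F$, $\|F\|$ is the operator norm, $|F|^2=F^*F$, and $\|F\|_{\HS}^2$ is the normalized trace of $|F|^2$.
\item For a family of operators $(F_x)_{x\in\Lambda}$, we set $\hat F(q)=\vol^{-1/2}\sum_xe^{-iq\cdot x}F_x$. Then $\sum_q|\hat F(q)|^2=\sum_x|F_x|^2$.
\end{enumerate}

\section{Prethermalization under Local Perturbations}\label{SecLocal}

Our first result identifies the charges for which \eqref{Trivial} can be improved for all local perturbations.

\begin{theorem}[Classification of prethermal charges]\label{LocalThm}
Let $\omega$ be as in \eqref{Disp}, and let $A$ be a charge.
\begin{enumerate}[label=(\roman*)]
\item Suppose $A$ is central. For each $r_0$ there is $\kappa>0$, depending only on $d,n,\omega,r_0$, such that for every local perturbation of range $r_0$,
\begin{equation*}
\vol^{-1}\|A(t)-A\|\lesssim\lambda^{\kappa}(1+\lambda t).
\end{equation*}
\item Suppose $A$ is not central. Then there are a time independent local perturbation and constants $\eta,\eta'>0$, independent of $\lambda$ and $L$, such that
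\begin{equation}\label{Moves}
\vol^{-1}\|A(\eta/\lambda)-A\|\geq\eta'.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rem}
The exponent $\kappa$ must depend on $\omega$. Let $d=n=1$, $\omega(k)=\cos^Mk$ with $M\geq3$ odd, $a(k)=\cos k$, and $V=\sum_x(-1)^xc_x^*c_x$. The one-body dynamics splits into two-level systems $\{k,k+\pi\}$, and those with $|\cos k|\leq\lambda^{1/M}$ have a transition probability of order one at time $1/\lambda$. Hence $\|A(1/\lambda)-A\|\gtrsim\lambda^{2/M}\vol$, which forces $\kappa\leq2/M$.
\end{rem}

The free dynamics enters the proof through the one-body propagator $p_r$ and the pair propagators $\Pi_\pm$. With $\Omega_\pm(k,q)=\omega(k)\pm\omega(q-k)$, these are
\begin{equation*}
p_r(x)=\frac1{\vol}\sum_{k\in\Lambda^*}e^{ir\omega(k)+ik\cdot x},\qquad
\Pi_\pm(q,r)=\frac1{\vol}\sum_{k\in\Lambda^*}e^{ir\Omega_\pm(k,q)}.
\end{equation*}
Note that $|\Pi_\pm|$ is even in $q$ and in $r$. We write $\Pi^\infty_\pm$ for the corresponding averages over $k\in\tor^d$. The distance to the exceptional momenta is measured by
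\begin{equation*}
\delta_-(q)=|q|,\qquad
\delta_+(q)=\begin{cases}|q-q_*|&\text{if $\omega$ is bipartite,}\\ 1&\text{otherwise.}\end{cases}
\end{equation*}

We use the following form of van der Corput's lemma \cite[Ch.~VIII, \S2.2, Proposition~5]{Stein}. Suppose $\phi$ is real and smooth, and $|\pd^\beta\phi|\geq1$ on the support of a smooth cutoff $\chi$, for a multi-index $\beta$ of order $j\geq1$. Then $|\int e^{i\mu\phi}\chi|\leq C|\mu|^{-1/j}$, where $C$ depends only on $j$, $\chi$, and a bound for $\|\phi\|_{C^{j+1}}$.

\begin{lemma}[Dispersive estimates]\label{DispLemma}
There are $C_0\geq1$ and $\kappa_0\in(0,\frac12]$, depending only on $\omega$, such that with $\eta_0=1/(4C_0)$, we have for $|r|\leq\eta_0L$
\begin{gather}
|p_r(x)|\lesssim e^{C_0|r|-|x|},\qquad|\Pi_\pm(q,r)-\Pi^\infty_\pm(q,r)|\lesssim e^{-|r|},\label{Cone}\\
|\Pi_\pm(q,r)|\lesssim(1+|r|\delta_\pm(q))^{-\kappa_0},\qquad
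\frac1{\vol}\sum_{q\in\Lambda^*}|\Pi_\pm(q,r)|\lesssim(1+|r|)^{-\kappa_0}.\label{Decay}
\end{gather}
\end{lemma}

\begin{proof}
Let $P$ be $\omega$ or $\Omega_\pm(\cdot,q)$. Shifting one momentum variable by $\pm i$ shows that the Fourier coefficient of $e^{irP}$ at $z\in\Z^d$ is bounded by $e^{C_0|r|-|z|}$, for a suitable $C_0$. Both bounds in \eqref{Cone} follow by Poisson summation.

Next, we have
\begin{equation*}
\Omega_\pm(k,q)=\sum_{z\in\cZ}\omega_z(1\pm e^{-iq\cdot z})e^{ik\cdot z},
\end{equation*}
and the largest modulus of these coefficients is comparable to $\delta_\pm(q)$. For the minus sign, this holds because each coordinate vector is an integer combination of elements of $\cZ$. For the plus sign, it follows by shifting $q$ by $q_*$ in the bipartite case, and by compactness otherwise.

The real trigonometric polynomials with frequencies in $\cZ$ and largest coefficient of modulus one form a compact family of non-constant analytic functions. Hence there is $j_0\geq2$ such that, at every point, some derivative of order between $1$ and $j_0$ is bounded away from zero, uniformly in the family. A partition of unity and van der Corput's lemma give the first bound in \eqref{Decay} for $\Pi_\pm^\infty$, with $\kappa_0=1/j_0$, and \eqref{Cone} transfers it to $\Pi_\pm$. The second bound follows by summing over the first coordinate of $q$, since $L^{-1}+\int_0^\pi(1+|r|u)^{-\kappa_0}du\lesssim(1+|r|)^{-\kappa_0}$.
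\end{proof}

\section{Seminorms for Fermionic Polynomials and Their Properties}

Let $\g_i$, $i\in I$, be the $|I|=2n\vol$ Majorana operators $c_{x\sigma}+c^*_{x\sigma}$ and $i(c^*_{x\sigma}-c_{x\sigma})$. They are self-adjoint, and $\g_i\g_j+\g_j\g_i=2\cdot\mathbf 1_{i=j}$. For $f\in\C^I$, we put $\g(f)=\sum_if_i\g_i$, so that $\|\g(f)\|\leq\sqrt2\|f\|$.

The ordered monomials $\g_S$, $S\subset I$, are an orthonormal basis for $\|\cdot\|_{\HS}$. An operator is \emph{homogeneous of degree $m$} if it is a combination of monomials with $|S|=m$. Define $\g_S\wedge\g_{S'}$ to be $\g_S\g_{S'}$ if $S\cap S'=\emptyset$, and zero otherwise. This identifies the operators on Fock space unitarily with the exterior algebra of $\C^I$. The operator $\g(f_1)\wedge\dots\wedge\g(f_m)$ is the antisymmetrized product of its factors. In particular, its norm is at most $2^{m/2}\prod_l\|f_l\|$, the free evolution acts on it factor by factor, and $[A,\cdot\,]$ acts on it by the Leibniz rule.

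For $F$ of degree $m$, define
\begin{equation*}
\pd_iF=\tfrac12\big(\g_iF-(-1)^mF\g_i\big),\qquad\pd_f=\sum_i\overline{f_i}\,\pd_i,
\end{equation*}
and extend linearly. Then $\pd_f\g(f')=\langle f,f'\rangle$, and $\pd_f$ obeys the graded Leibniz rule for both products. For $\mathbf i\in I^j$, we write $\pd_{\mathbf i}=\pd_{i_1}\cdots\pd_{i_j}$.

\begin{defin}
For $F$ homogeneous of even degree $m\geq2$, we set
\begin{equation*}
\|F\|_j=\Big\|\sum_{\mathbf i\in I^j}|\pd_{\mathbf i}F|^2\Big\|^{1/2},\qquad
\trip F=\sum_{j=2}^m\big(\|F\|_j+\|F^*\|_j\big).
\end{equation*}
For a general even operator, $\trip F$ is the sum of these quantities over its homogeneous components of positive degree.
\end{defin}

\begin{rem}\label{NormRem}
We will need the following elementary facts.
\begin{enumerate}[label=(\arabic*)]
\item $\|F\|_j$ is the norm of a column of operators, so it satisfies the triangle inequality.
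\item The sum defining $\|F\|_j$ is unchanged if the $\pd_i$ are replaced by the derivatives along any orthonormal basis of $\C^I$. Hence $\|F\|_j$ is invariant under conjugation by $e^{isH_0}$.
\item A local perturbation satisfies $\trip{V(t)}\lesssim\vol^{1/2}$, since $\pd_{\mathbf i}V(t)$ is bounded, and vanishes for all but $O(\vol)$ multi-indices.
\end{enumerate}
\end{rem}

The properties of these seminorms rest on the following identity.

\begin{lemma}\label{CommLemma}
If $T$ and $G$ are homogeneous of degrees $m$ and $m'$, then
\begin{equation}\label{CommId}
GT-(-1)^{mm'}TG=\sum_{j\geq1}\pm\frac{2^j}{j!}\sum_{\mathbf i\in I^j}(\pd_{\mathbf i}T)(\pd_{\mathbf i}G),
\end{equation}
where the signs depend only on $j$, $m$ and $m'$.
\end{lemma}

\begin{proof}
By linearity, we may take $T=\g_S=\g_{i_1}\cdots\g_{i_m}$. Let $M_i$ denote left multiplication by $\g_i$. Then $(M_i-2\pd_i)F$ equals $F\g_i$ for even $F$, and $-F\g_i$ for odd $F$. Iterating,
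\begin{equation*}
(M_{i_1}-2\pd_{i_1})\cdots(M_{i_m}-2\pd_{i_m})G=(-1)^{mm'}GT.
\end{equation*}
The maps $M_i,\pd_i$ anticommute with $M_{i'},\pd_{i'}$ when $i\neq i'$. We expand the product and move all derivatives to the right. The subset $E\subset S$ of differentiated indices contributes $(-2)^{|E|}s_E\,\g_{S\setminus E}\,\pd_EG$, where $\pd_E$ is the ordered product, and the sign $s_E$ is defined by $T=s_E\g_{S\setminus E}\g_E$. Moreover, $s_E\g_{S\setminus E}=\pm\pd_ET$, with a sign depending only on $|E|$ and $m$. The term $E=\emptyset$ is $TG$, and \eqref{CommId} follows.
\end{proof}

\begin{lemma}\label{NormLemma}
Let $F$ and $G$ be homogeneous of positive even degree, and let $I_0\subset I$. With constants depending only on the degrees,
\begin{align}
\|F\|&\lesssim|I_0|^{1/2}\,\trip F+\sum_{i\notin I_0}\|\pd_iF\|,\label{NormBd}\\
\|[F,G]\|&\lesssim\trip F\,\trip G.\label{CommBd}
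\end{align}
If $F$ has degree four, then $\trip F\lesssim\|F\|_2+\|F^*\|_2$.
\end{lemma}

\begin{proof}
Splitting into real and imaginary parts, we may assume that $F$ and $G$ are self-adjoint. The coefficients of $F$ in the basis $\g_S$ are then all real or all imaginary, so $(\pd_{\mathbf i}F)^*=\pm\pd_{\mathbf i}F$ for every $\mathbf i$. The same holds for $G$. Let $m$ be the degree of $F$. Applying \eqref{CommId} with both operators equal to the odd operator $\pd_iF$, we obtain
\begin{equation*}
2|\pd_iF|^2\leq\sum_{j=1}^{m-1}\frac{2^j}{j!}\sum_{\mathbf i\in I^j}|\pd_{\mathbf i}\pd_iF|^2.
\end{equation*}
Summing on $i$ gives
\begin{equation}\label{Poincare}
\|F\|_1\lesssim\trip F.
\end{equation}
Now $mF=\sum_i\g_i\pd_iF$, and by Cauchy-Schwarz the sum over $I_0$ has norm at most $|I_0|^{1/2}\|F\|_1$. This proves \eqref{NormBd}. Similarly, \eqref{CommId} and Cauchy-Schwarz give $\|[F,G]\|\lesssim\sum_{j\geq1}\|F\|_j\|G\|_j$, and \eqref{CommBd} follows from \eqref{Poincare}.

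Finally, let $m=4$. For $j=3,4$, each $|\pd_{\mathbf i}F|^2$ is a scalar, so $\|F\|_j^2=24\|F\|_{\HS}^2$. Taking the normalized trace shows that $12\|F\|^2_{\HS}\leq\|F\|_2^2$.
\end{proof}

\section{Estimates for Time Averages}

We first introduce a basis adapted to the free dynamics. For $\nu=(\sigma,\e)$ with $\e=\pm1$, define an orthonormal basis $f_{k\nu}$ of $\C^I$ by
\begin{equation*}
\g(f_{k,\sigma,+})=\sqrt2\,\hat c^*_{k\sigma},\qquad\g(f_{k,\sigma,-})=\sqrt2\,\hat c_{-k,\sigma},
\end{equation*}
and set
\begin{equation*}
e_{x\nu}(s)=\vol^{-1/2}\sum_ke^{-ik\cdot x+is\e\omega(k)}f_{k\nu},\qquad\psi_{x\nu}(s)=\g(e_{x\nu}(s)).
\end{equation*}
For each $s$, the vectors $e_{x\nu}(s)$ are orthonormal. The operator $\psi_{x\nu}(0)$ is $\sqrt2c^*_{x\sigma}$ or $\sqrt2c_{x\sigma}$, and $\psi_{x\nu}(s)=e^{isH_0}\psi_{x\nu}(0)e^{-isH_0}$.

For the rest of this section, $A$ is central. Then $[A,\g(f_{k\nu})]=\alpha(k,\nu)\g(f_{k\nu})$, where $\alpha(k,\nu)=\e\,a(\e k)$. For all $k,q\in\tor^d$, we have
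\begin{equation}\label{Cancel}
|\alpha(k,\nu_1)+\alpha(q-k,\nu_2)|+|\e_1\omega(k)+\e_2\omega(q-k)|\lesssim\delta_{\e_1\e_2}(q).
\end{equation}
Indeed, the left side is Lipschitz in $q$. It vanishes at $q=0$ if $\e_1\neq\e_2$, and by Definition \ref{DefCentral} it vanishes at $q=q_*$ if $\e_1=\e_2$ and $\omega$ is bipartite.

Fix an even $m\geq0$, vectors $z_1,\dots,z_m\in\Z^d$ and labels $\nu_1,\dots,\nu_m$. Constants may depend on these choices. For an interval $J$ and a measurable complex function $g$ with $|g|\leq1$, we consider
\begin{equation}\label{DefX}
X=\int_J\sum_{x\in\Lambda}g(x,s)\,\psi_{x+z_1,\nu_1}(s)\wedge\dots\wedge\psi_{x+z_m,\nu_m}(s)\,ds.
\end{equation}
The next proposition is the main estimate for Theorem \ref{LocalThm}. It is stated in localized form because the proof is an induction on $m$ that passes to smaller cubes.

\begin{prop}\label{AvgProp}
Suppose $g$ vanishes for $x$ outside a cube $\cC\subset\Lambda$ with $R^d$ sites, and suppose $|J|\leq\tau$, where $1\leq\tau\leq\eta_0R$. Then, with $\kappa_m=2^{-m}\kappa_0$,
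\begin{equation}\label{AvgBd}
\trip{[A,X]}\lesssim\tau^{1-\kappa_m}R^{d/2},\qquad\|[A,X]\|\lesssim\tau^{1-\kappa_m}R^d.
\end{equation}
\end{prop}

\begin{proof}
For $m=0$, the commutator vanishes. Let $m\geq2$, and assume the proposition holds for $m-2$. After conjugating by the free evolution and extending $g$ by zero, we may take $J=[0,\tau]$. Since $X^*$ is again of the form \eqref{DefX}, the first bound in \eqref{AvgBd} will follow from
\begin{equation}\label{Goal}
\|[A,X]\|_j^2\lesssim\tau^{2-2\kappa_m}R^d,\qquad2\leq j\leq m.
\end{equation}

We compute the derivatives in the basis $f_{k\nu}$, using
\begin{equation*}
\pd_{f_{k\nu}}[A,F]=\alpha(k,\nu)\,\pd_{f_{k\nu}}F+[A,\pd_{f_{k\nu}}F].
\end{equation*}
There are at most $m!$ ways to distribute $j$ derivatives over the factors in \eqref{DefX}, and each determines the labels $\nu$ of the derivatives. We treat these terms separately, and after relabeling we may suppose that the first $j$ factors are differentiated. Up to a factor of modulus one, the term with momenta $k_1,\dots,k_j$ is
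\begin{equation}\label{DefZ}
Z=\vol^{-\frac{j-1}2}\int_Je^{is\Omega}\big(\alpha\hat B(q,s)+\hat D(q,s)\big)\,ds.
\end{equation}
Here
\begin{equation*}
q=\sum_{l\leq j}k_l,\qquad\Omega=\sum_{l\leq j}\e_l\omega(k_l),\qquad\alpha=\sum_{l\leq j}\alpha(k_l,\nu_l),
\end{equation*}
$B_x(s)$ is $g(x,s)$ times the wedge product of the remaining $m-j$ factors, and $D_x(s)=[A,B_x(s)]$. The operators $B_x(s)$ and $D_x(s)$ are uniformly bounded and vanish for $x\notin\cC$, so
\begin{equation}\label{Planch}
\sum_q\big(|\hat B(q,s)|^2+|\hat D(q,s)|^2\big)\lesssim R^d.
\end{equation}

We must bound $\sum_{k_1,\dots,k_j}|Z|^2$. Let $\Pi^{(j)}(q,r)$ be the average of $e^{ir\Omega}$ over all momenta with sum $q$. For any operator-valued function $F$, expanding the square, testing on a vector, and applying Schur's test gives
\begin{equation}\label{Schur}
\vol^{1-j}\sum_{k_1+\dots+k_j=q}\Big|\int_Je^{is\Omega}F(s)\,ds\Big|^2
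\leq\int_{-\tau}^\tau|\Pi^{(j)}(q,r)|\,dr\int_J|F(s)|^2\,ds.
\end{equation}
In particular, $\sum|Z|^2\lesssim\tau^2R^d$. This proves \eqref{Goal} for bounded $\tau$, so we may assume $\tau\geq\eta_0^{-4}$. Set $K=\lceil\tau^{1/2}\rceil$ and $\ell=\tau^{1/4}$. Then $1\leq\ell\leq\eta_0K$ and $2\leq K\leq R$. Let $\pm$ be the sign $\e_1\e_2$.

\emph{Case 1: $j\geq3$.} Summing first over $k_1$ and $k_2$ shows that $|\Pi^{(j)}(q,r)|$ is at most $\vol^{-1}\sum_{q'}|\Pi_\pm(q',r)|$. By \eqref{Decay}, \eqref{Planch} and \eqref{Schur}, we obtain $\sum|Z|^2\lesssim\tau^{2-\kappa_0}R^d$.

\emph{Case 2: $j=2$ and $\delta_\pm(q)>1/K$.} Here $|\Pi^{(2)}|=|\Pi_\pm|$, and by \eqref{Decay} its integral over $[-\tau,\tau]$ is $O(\tau(K/\tau)^{\kappa_0})$. These momenta contribute $O(\tau^{2-\kappa_0/2}R^d)$.

\emph{Case 3: $j=2$ and $\delta_\pm(q)\leq1/K$.} Now $|q-q_0|\leq1/K$, where $q_0$ is $0$ or $q_*$, and \eqref{Cancel} gives $|\alpha|+|\Omega|\lesssim1/K$. Divide $J$ into $M=\lceil\tau^{3/4}\rceil$ intervals $J'$ of length at most $\ell$. In \eqref{DefZ}, we drop the term $\alpha\hat B$, and on each $J'$ we replace $e^{is\Omega}$ by its value at the left endpoint. By Cauchy-Schwarz in $s$ and \eqref{Planch}, the errors contribute $O((\ell/K)^2\tau^2R^d)=O(\tau^{3/2}R^d)$. By Cauchy-Schwarz in $J'$, what remains is bounded by a constant times
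\begin{equation}\label{Soft}
M\sum_{J'}\ \sum_{|q-q_0|\leq1/K}|\hat F^{J'}(q)|^2,\qquad\text{where}\quad F_x^{J'}=\int_{J'}D_x(s)\,ds.
\end{equation}
Fix $J'$, and consider the local averages
\begin{equation*}
G_x=K^{-d}\sum_{y\in\{0,\dots,K-1\}^d}e^{-iq_0\cdot y}F^{J'}_{x+y}.
\end{equation*}
Then $\hat G(q)=\hat F^{J'}(q)\,K^{-d}\sum_ye^{i(q-q_0)\cdot y}$, and for $|q-q_0|\leq1/K$ the scalar factor has modulus at least $(\cos\frac12)^d$. The inner sum in \eqref{Soft} is therefore $\lesssim\sum_x|G_x|^2$.

We have $K^dG_x=[A,X']$, where $X'$ is of the form \eqref{DefX}, with degree $m-2$, a cube of side $K$, and an interval of length at most $\ell$. The induction hypothesis gives $\|G_x\|\lesssim\ell^{1-\kappa_{m-2}}$. Since $G_x\neq0$ for at most $(2R)^d$ sites, \eqref{Soft} is
\begin{equation*}
\lesssim M^2\ell^{2-2\kappa_{m-2}}R^d\lesssim\tau^{2-\kappa_{m-2}/2}R^d.
\end{equation*}
As $2\kappa_m=\kappa_{m-2}/2\leq\kappa_0/2\leq\frac12$, the three cases prove \eqref{Goal}.

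It remains to bound the operator norm. We apply \eqref{NormBd}, where $I_0$ consists of the $O(R^d)$ indices whose site lies within distance $R$ of $\cC$. Since $a$ is a trigonometric polynomial, $[A,X]$ is a finite combination of operators of the form \eqref{DefX}. Thus \eqref{Cone} and $R\geq4C_0\tau$ give
\begin{equation*}
\sum_{i\notin I_0}\|\pd_i[A,X]\|\lesssim\tau\sum_{x\in\cC}\ \sum_{|y-x|>R}e^{C_0\tau-|y-x|}\lesssim\tau R^de^{C_0\tau-R/2}\lesssim R^d.
\end{equation*}
The second bound in \eqref{AvgBd} now follows from the first.
\end{proof}

\section{Proof of the Main Result for Local Perturbations}\label{SecLocalProof}

We pass from the free dynamics to the full dynamics by one integration by parts in time. Define
\begin{equation*}
\tilde V(s)=e^{isH_0}V(s)e^{-isH_0},\qquad Y_J=\int_J[A,\tilde V(s)]\,ds.
\end{equation*}

\begin{lemma}\label{Parts}
Let $A$ be any charge, and let $V$ be a local perturbation. Then
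\begin{equation}\label{FirstOrder}
\|A(t)-A+i\lambda Y_{[0,t]}\|\lesssim\lambda^2t^2\vol.
\end{equation}
If $0<\tau\leq1/\lambda$, and $\trip{Y_J}\leq\Theta\vol^{1/2}$ for all intervals with $|J|\leq\tau$, then
\begin{equation}\label{Strobe}
\vol^{-1}\|A(t)-A\|\lesssim\lambda\Theta\,(1+t/\tau).
\end{equation}
\end{lemma}

\begin{proof}
The unitary $W(s)=e^{isH_0}U(s)$ solves $i\dot W=\lambda\tilde VW$, and $A(s)=W(s)^*AW(s)$. Hence
\begin{equation*}
\frac d{ds}\,W(s)^*\big(A-i\lambda Y_{[s,t_1]}\big)W(s)=\lambda^2\,W(s)^*[\tilde V(s),Y_{[s,t_1]}]W(s).
\end{equation*}
We integrate over $[t_0,t_1]$, and use \eqref{CommBd} and Remark \ref{NormRem}, to find
\begin{equation}\label{PartsId}
\big\|A(t_1)-A(t_0)+i\lambda W(t_0)^*Y_{[t_0,t_1]}W(t_0)\big\|\lesssim\lambda^2\vol^{1/2}\int_{t_0}^{t_1}\trip{Y_{[s,t_1]}}\,ds.
\end{equation}
Since $i[A,V(s)]$ is a constant multiple of a local perturbation, we always have $\trip{Y_J}\lesssim|J|\vol^{1/2}$. This gives \eqref{FirstOrder}.

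The commutator $Y_J$ has no component of degree zero, so \eqref{NormBd} with $I_0=I$ yields $\|Y_J\|\lesssim\vol^{1/2}\trip{Y_J}$. Under the hypothesis of the second statement, \eqref{PartsId} therefore gives $\|A(t_1)-A(t_0)\|\lesssim\lambda\Theta\vol$ whenever $0\leq t_1-t_0\leq\tau$. Dividing $[0,t]$ into at most $1+t/\tau$ such intervals proves \eqref{Strobe}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LocalThm}]
For part (i), we expand each $V_x(s)$ in wedge products of the operators $\psi_{x+z,\nu}(0)$ with $|z|\leq r_0$. These products are orthonormal, so the coefficients have modulus at most one. Thus $\int_J\tilde V(s)\,ds$ is a sum of boundedly many operators of the form \eqref{DefX}, with degree at most $m_0=2n(2r_0+1)^d$. We apply Proposition \ref{AvgProp} with $R=L$ and $\tau=\eta_0/\lambda$. Then \eqref{Strobe} holds with $\Theta\lesssim\lambda^{\kappa-1}$, where $\kappa=\kappa_{m_0}$, and this is the asserted bound.

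For part (ii), we construct a quadratic $V$ that commutes with $H_0$ but not with $A$. If $a$ is not scalar, let $V$ be the charge whose symbol is a constant Hermitian matrix that fails to commute with some $a(k)$. If $a$ is scalar, then $\omega$ is bipartite, and $b(k)=a(k)+a(q_*-k)$ does not vanish identically. In this case, let
\begin{equation*}
V=\sum_k\omega(k)\,\hat c^*_{k,1}\hat c^*_{q_*-k,1}+\text{h.c.}
\end{equation*}
This operator has finite range in position space, and it commutes with $H_0$ because $\omega(k)+\omega(q_*-k)=0$. The coefficient of $\hat c^*_{k,1}\hat c^*_{q_*-k,1}$ in $[A,V]$ is $\omega(k)b(k)$, which is a nonzero trigonometric polynomial, odd under $k\mapsto q_*-k$.

In both cases, we multiply $V$ by a constant so that it is a local perturbation. The self-adjoint quadratic operator $Q=i[A,V]$ satisfies $\|Q\|_{\HS}^2\gtrsim\vol$. After a real orthogonal change of basis, $Q=\sum_l\mu_l\,i\g_{2l-1}\g_{2l}$, and $|\mu_l|\lesssim1$ by locality. Hence $\|Q\|=\sum_l|\mu_l|\gtrsim\|Q\|^2_{\HS}\gtrsim\vol$. Since $iY_{[0,t]}=tQ$, \eqref{FirstOrder} gives \eqref{Moves} for sufficiently small $\eta$.
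\end{proof}

\section{Prethermalization for Two-Body Interactions}\label{SecTwo}

By a \emph{two-body interaction}, we mean a perturbation $V(t)=g(t)V$, where $g$ is real and measurable with $|g|\leq1$, and $V$ is a translation invariant local perturbation of degree at most four that commutes with $\cN$. We consider the dispersion relations
\begin{equation}\label{Hop}
\omega(k)=-2\sum_{l=1}^d(\cos k_l+\theta\cos2k_l),\qquad d\geq2,\quad|\theta|<\tfrac14.
\end{equation}
Nearest neighbor hopping corresponds to $\theta=0$, and is bipartite with $q_*=(\pi,\dots,\pi)$. For $\theta\neq0$, $\omega$ is not bipartite and every scalar charge is central. In that case, the next theorem controls every Fourier coefficient of the spin-summed momentum distribution.

\begin{theorem}[Lifetime of central charges]\label{TwoThm}
Let $\omega$ be given by \eqref{Hop}, and let $A$ be a central charge. For every two-body interaction,
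\begin{equation}\label{TwoBd}
\vol^{-1}\|A(t)-A\|\lesssim\log(1/\lambda)\,\big(\lambda\sqrt t+\lambda^{3/2}t\big).
\end{equation}
\end{theorem}

The Hubbard model is the case $n=2$, $g=1$ and $V=\pm\sum_xc^*_{x1}c_{x1}c^*_{x2}c_{x2}$. It conserves exactly the charges with constant symbol, which are the combinations of $\cN$ and the total spin. Apart from these, only the central charges survive.

\begin{theorem}[Prethermal charges of the Hubbard model]\label{HubThm}
Consider the Hubbard model with hopping \eqref{Hop}, and let $A$ be a charge. If $A$ is the sum of a central charge and a charge with constant symbol, then \eqref{TwoBd} holds. Otherwise, \eqref{Moves} holds for some $\eta,\eta'>0$ independent of $\lambda$ and $L$.
\end{theorem}

We need to show that $\trip{Y_J}$ grows like $|J|^{1/2}$, up to logarithms. The estimate \eqref{Schur} is not sufficient for this. When $q$ lies on a coordinate axis, $\Pi_-(q,r)$ decays only like $|r|^{-1/2}$, and \eqref{Schur} leads to $|J|^{3/4}$. We will instead exploit the fact that the two remaining fields in \eqref{DefZ} also disperse.

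\section{Quartic Estimates}

We begin with a Bessel inequality for quadratic operators.

\begin{lemma}\label{Bessel}
Let $(B_\mu)$ be a finite family of homogeneous operators of degree two. Let $\beta$ be the operator norm of its Gram matrix with respect to $\|\cdot\|_{\HS}$, and set
\begin{equation*}
s_0=\sum_\mu\|B_\mu\|_{\HS}^2,\qquad
\Xi=\Big\|\sum_{i,j\in I}\Big|\sum_\mu(\pd_iB_\mu^*)\wedge(\pd_jB_\mu)\Big|^2\Big\|^{1/2}.
\end{equation*}
Then, with an absolute constant,
\begin{equation*}
\Big\|\sum_\mu|B_\mu|^2\Big\|\lesssim s_0+|I|\beta+|I|^{1/2}\,\Xi.
\end{equation*}
\end{lemma}

\begin{proof}
For $B$ of degree two, the homogeneous components of $|B|^2$ are given by
\begin{equation*}
|B|^2=B^*\wedge B+\tfrac12[B^*,B]+\|B\|_{\HS}^2.
\end{equation*}
By \eqref{CommId} and $\|\pd_iB\|\leq\sqrt2\|\pd_iB\|_{\HS}$, we have $\|[B^*,B]\|\lesssim\|B\|^2_{\HS}$. Put $S=\sum_\mu|B_\mu|^2$ and $Q=\sum_\mu B_\mu^*\wedge B_\mu$. As $Q$ is self-adjoint and of degree four, Lemma \ref{NormLemma} gives
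\begin{equation}\label{SQ}
\|S\|\lesssim s_0+\|Q\|\lesssim s_0+|I|^{1/2}\|Q\|_2.
\end{equation}
By the Leibniz rule, $\pd_i\pd_jQ$ equals
\begin{equation*}
\sum_\mu\Big((\pd_i\pd_jB_\mu^*)B_\mu+(\pd_i\pd_jB_\mu)B_\mu^*+(\pd_iB_\mu^*)\wedge(\pd_jB_\mu)-(\pd_jB_\mu^*)\wedge(\pd_iB_\mu)\Big).
\end{equation*}
Each of the last two terms contributes at most $\Xi$ to $\|Q\|_2$. The scalars $\pd_i\pd_jB_\mu$ form a matrix, with rows $(i,j)$ and columns $\mu$, whose norm is $\sqrt{2\beta}$. The same is true for $B_\mu^*$. The square sums of the first two terms are therefore bounded by $2\beta S$ and by $2\beta\sum_\mu|B_\mu^*|^2\leq2\beta(S+Cs_0)$, respectively. Inserting this in \eqref{SQ}, we obtain
\begin{equation*}
\|S\|\lesssim s_0+(|I|\beta)^{1/2}(\|S\|+s_0)^{1/2}+|I|^{1/2}\,\Xi.
\end{equation*}
We conclude by absorbing $\|S\|$ into the left side.
\end{proof}

The next estimate holds for any dispersion relation \eqref{Disp}. It is expressed through
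\begin{equation*}
\cD(\tau)=\max_{\pm,\ q\in\Lambda^*}\delta_\pm(q)^2\int_0^\tau|\Pi_\pm(q,r)|^2\,dr+\int_0^\tau\|p_r\|_{\ell^4}^2\,dr.
\end{equation*}
Since $\Pi_\pm(q,r)=\sum_xp_r(x)p_{\pm r}(x)e^{-iq\cdot x}$ and $p_{-r}=\overline{p_r}$, Plancherel's theorem gives
\begin{equation}\label{L4}
\frac1{\vol}\sum_q|\Pi_\pm(q,r)|^2=\|p_r\|^4_{\ell^4}.
\end{equation}

\begin{prop}\label{QuarticProp}
Let $A$ be central. Let $X$ be as in \eqref{DefX}, with $m=4$, $\e_1\e_2\e_3\e_4=1$, $|J|\leq\tau$, and with $g=g(s)$ real and independent of $x$. Then
\begin{equation*}
\trip{[A,X]}^2\lesssim\tau\,\cD(\tau)\,\vol.
\end{equation*}
\end{prop}

\begin{proof}
The operator $X^*$ satisfies the same hypotheses. By the last statement of Lemma \ref{NormLemma}, it therefore suffices to bound $\sum|Z|^2$, with $Z$ as in \eqref{DefZ} for $j=2$. Let $\pm$ be the sign $\e_1\e_2=\e_3\e_4$, and write $\delta=\delta_\pm$, $\Pi=\Pi_\pm$ and $k=k_1$, so that $\Omega=\e_1\Omega_\pm(k,q)$.

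We have $B_x(s)=g(s)b_x(s)$, where $b_x(s)=\psi_{x+z_3,\nu_3}(s)\wedge\psi_{x+z_4,\nu_4}(s)$, and
\begin{equation}\label{bhat}
\hat b(q,s)=\vol^{-1/2}\!\!\sum_{k_3+k_4=-q}\!\!e^{-ik_3\cdot z_3-ik_4\cdot z_4+is\e_3\Omega_\pm(k_3,-q)}\,\g(f_{k_3\nu_3})\wedge\g(f_{k_4\nu_4}).
\end{equation}
The commutator with $A$ multiplies the summand by $\alpha(k_3,\nu_3)+\alpha(-q-k_3,\nu_4)$. This is a trigonometric polynomial in $k_3$ of bounded degree, and by \eqref{Cancel} its coefficients are $O(\delta(q))$. Thus $[A,\hat b(q,s)]$ is a finite combination of expressions \eqref{bhat} with shifted values of $z_3$, and with coefficients $O(\delta(q))$ that are independent of $s$. The factor $\alpha$ in \eqref{DefZ} is also $O(\delta(q))$. Our task is reduced to proving, for each fixed $z_3$, that
\begin{equation}\label{Reduced}
\sum_{k,q}|B_{kq}|^2\lesssim\tau\cD(\tau)\vol,\qquad
B_{kq}=\frac{\delta(q)}{\vol^{1/2}}\int_Jg(s)e^{is\Omega}\,\hat b(q,s)\,ds.
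\end{equation}
We estimate the three quantities in Lemma \ref{Bessel} for this family.

\emph{Bounds on $s_0$ and $\beta$.} Each basis element of the exterior algebra occurs at most twice in \eqref{bhat}. Hence, for fixed $q$,
\begin{align*}
\sum_k\|B_{kq}\|^2_{\HS}&\leq\frac{2\delta(q)^2}{\vol^2}\sum_{k,k_3}\Big|\int_Jg(s)e^{is(\e_1\Omega_\pm(k,q)+\e_3\Omega_\pm(k_3,-q))}ds\Big|^2\\
&\leq2\delta(q)^2\int_J\int_J|\Pi(q,s-s')|^2\,ds\,ds'\leq4\tau\cD(\tau).
\end{align*}
Summing on $q$ gives $s_0\leq4\tau\cD(\tau)\vol$. Operators $B_{kq}$ with different $q$ are orthogonal, so the Gram matrix is block diagonal. Bounding each block by its trace gives $\beta\leq4\tau\cD(\tau)$.

\emph{Bound on $\Xi$.} Returning to position space, we find
\begin{multline*}
\sum_{k,q}(\pd_iB^*_{kq})\wedge(\pd_jB_{kq})\\
=\int_J\int_Jg(s)g(s')\sum_{x,y}w_{s'-s}(x-y)\,\big(\pd_i(b_x(s)^*)\big)\wedge\big(\pd_jb_y(s')\big)\,ds\,ds',
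\end{multline*}
where $w_r(x)=\vol^{-1}\sum_q\delta(q)^2\Pi(q,\e_1r)e^{iq\cdot x}$. By \eqref{L4}, $\|w_r\|_{\ell^2}\lesssim\|p_r\|^2_{\ell^4}$.

Fix $s$ and $s'$. Both $b_x(s)^*$ and $b_y(s')$ are wedge products of two fields $\psi$. Therefore, the sum over $x,y$ consists of four terms of the form
\begin{equation*}
T_{ij}=\sum_{x,y}w_{s'-s}(x-y)\,(u_x)_i\,(v_y)_j\,C_{xy},
\end{equation*}
where $(u_x)$ and $(v_y)$ are orthonormal families in $\C^I$, and $\|C_{xy}\|\leq2$. The vectors $u_x\otimes v_y$ are orthonormal, so
\begin{equation*}
\sum_{i,j}|T_{ij}|^2=\sum_{x,y}|w_{s'-s}(x-y)|^2|C_{xy}|^2\leq4\vol\,\|w_{s'-s}\|^2_{\ell^2}.
\end{equation*}
The triangle inequality in $s$ and $s'$ now gives $\Xi\lesssim\vol^{1/2}\tau\cD(\tau)$.

Since $|I|=2n\vol$, Lemma \ref{Bessel} yields \eqref{Reduced}.
\end{proof}

\begin{lemma}\label{DLemma}
For $\omega$ as in \eqref{Hop} and $\tau\leq\eta_0L$, we have $\cD(\tau)\lesssim\log^2(2+\tau)$.
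\end{lemma}

\begin{proof}
Let $0\leq r\leq\tau$ and $q\in[-\pi,\pi]^d$. The function $\Pi^\infty_\pm(q,r)$ is a product of $d$ one-dimensional integrals. After the shift $k_l=u+q_l/2$, the phase of the $l$-th factor of $\Pi_-^\infty$ is $4r\sin(q_l/2)\phi(u)$, where
\begin{equation*}
\phi(u)=\sin u+h\sin2u,\qquad h=2\theta\cos(q_l/2),\qquad|h|\leq2|\theta|<\tfrac12.
\end{equation*}
At a zero of $\phi''(u)=-\sin u\,(1+8h\cos u)$, the derivative $\phi'$ equals $\pm1+2h$ or $-2h-1/(16h)$, and so does not vanish. By compactness and van der Corput's lemma,
\begin{equation}\label{Product}
|\Pi^\infty_-(q,r)|\lesssim\prod_{l=1}^d(1+r|q_l|)^{-1/2}.
\end{equation}

If $\theta=0$, then $\Pi_+(q,r)=\Pi_-(q-q_*,r)$. If $\theta\neq0$, the phase of the $l$-th factor of $\Pi^\infty_+$ is
\begin{equation*}
-4r\big(\cos(q_l/2)\cos u+\theta\cos q_l\cos2u\big).
\end{equation*}
The two coefficients in the bracket have no common zero, so the first four $u$-derivatives of the bracket have no common zero. Each factor is then $O((1+r)^{-1/4})$, and there are at least two factors.

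Together with \eqref{Cone}, this shows that $|\Pi_\pm(q,r)|^2\lesssim(1+r\delta_\pm(q))^{-1}$ in all cases. The first term of $\cD(\tau)$ is therefore $O(\log(2+\tau))$. For the second term, \eqref{L4}, \eqref{Product} and \eqref{Cone} give
\begin{equation*}
\|p_r\|_{\ell^4}^4\lesssim\Big(\frac1L+\int_0^\pi\frac{du}{1+ru}\Big)^d+e^{-2r}\lesssim\Big(\frac{\log(2+r)}{1+r}\Big)^2.
\end{equation*}
Taking the square root and integrating completes the proof.
\end{proof}

\section{Proof of the Main Results for the Two-Body Case}\label{SecTwoProof}

\begin{proof}[Proof of Theorem \ref{TwoThm}]
Each homogeneous component of $V$ is translation invariant and commutes with $\cN$. Up to a constant, the component of degree two is a charge, and it commutes with $A$ because $a$ is scalar. The component of degree four is a finite combination of sums over translates of a wedge monomial with $\e_1+\dots+\e_4=0$. Proposition \ref{QuarticProp} and Lemma \ref{DLemma} therefore give
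\begin{equation*}
\trip{Y_J}\lesssim\sqrt\tau\,\log(2+\tau)\,\vol^{1/2}\qquad\text{for }|J|\leq\tau\leq\eta_0L.
\end{equation*}
For $t>0$, we choose $\tau=\min\{t,\eta_0/\lambda\}$ in \eqref{Strobe}. Since $\lambda\sqrt\tau(1+t/\tau)\lesssim\lambda\sqrt t+\lambda^{3/2}t$, this proves \eqref{TwoBd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HubThm}]
The first statement follows from Theorem \ref{TwoThm}. For the second, write $a=a_0+\vec a\cdot\vec\Sigma$, where $\vec\Sigma$ is the vector of Pauli matrices. In this proof, a bar denotes the average over $\Lambda^*$.

\emph{Case 1: $\vec a$ is not constant.} By spin rotation symmetry, we may assume that $a_3$ is not constant. Consider the gauge invariant quasi-free state $\langle\cdot\rangle$ with one-particle density matrix
\begin{equation*}
\Gamma(k)=\tfrac12+\vec s(k)\cdot\vec\Sigma,\qquad\vec s(k)=h\,\big(1,\ a_3(k)-\overline{a_3},\ 0\big),
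\end{equation*}
where $h>0$ is a constant so small that $0\leq\Gamma\leq1$. For any choice of $\vec s$, Wick's theorem gives $\langle V\rangle=\pm\vol\det\overline\Gamma=\pm\vol\big(\frac14-\overline{\vec s}\cdot\overline{\vec s}\big)$. The flow generated by $A$ acts on such states by $\frac{d}{du}\vec s=2\,\vec a\times\vec s$. Differentiating $\langle V\rangle$ along this flow, we find
\begin{equation*}
|\langle[A,V]\rangle|=4\vol\,\big|\overline{\vec s}\cdot\overline{\vec a\times\vec s}\,\big|=4h^2\vol\,\overline{(a_3-\overline{a_3})^2}\gtrsim\vol.
\end{equation*}
The state is invariant under the free dynamics, so $\|Y_{[0,t]}\|\gtrsim t\vol$. Then \eqref{FirstOrder} gives \eqref{Moves} for sufficiently small $\eta$.

\emph{Case 2: $\vec a$ is constant.} Subtracting a conserved charge, we may take $\vec a=0$. By hypothesis, $\theta=0$ and $a_0(k)+a_0(q_*-k)$ is not constant. We apply Shiba's transformation \cite{Shi}, the automorphism that fixes $c_{x1}$ and maps $c_{x2}$ to $e^{iq_*\cdot x}c^*_{x2}$. It preserves $H_0$, and it maps $V$ to $\pm\cN_1-V$, where $\cN_1=\sum_xc^*_{x1}c_{x1}$. Up to a constant, it maps $A$ to the charge with symbol $\operatorname{diag}(a_0(k),-a_0(q_*-k))$. The operator $\cN_1$ commutes with this charge, with $H_0$ and with $V$, so it may be dropped. The third Pauli component of the new symbol is not constant, and Case 1 applies with the opposite sign of the interaction.
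\end{proof}

\section{Stability of Generalized Gibbs States}\label{SecStab}

Each charge $A$ defines a generalized Gibbs state $\rho_A=e^{-A}/\Tr e^{-A}$, which is stationary for the free dynamics. To study its stability, we use the relative entropy per site,
\begin{equation*}
\cH_A(\rho)=\vol^{-1}\big(\Tr\rho\log\rho+\Tr\rho A+\log\Tr e^{-A}\big).
\end{equation*}
This is the analogue of an energy-Casimir functional for Hartree systems \cite{MRW}. The first term is conserved because the flow is isospectral, and the almost conserved charge takes the place of the energy. In particular, no monotone relation between $a$ and $\omega$ is needed.

\begin{theorem}[Stability of generalized Gibbs states]\label{StabThm}
Let $A$ be a charge, and set $E(t)=\vol^{-1}\|A(t)-A\|$. For any density matrix $\rho$, let $\rho(t)=U(t)\rho U(t)^*$. Then for every sum $O=\sum_xO_x$ of local observables as in Definition \ref{DefLocal},
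\begin{equation*}
\Big|\frac1{\vol}\Tr\big((\rho(t)-\rho_A)O\big)\Big|^2\lesssim\cH_A(\rho(t))\leq\cH_A(\rho)+E(t).
\end{equation*}
In particular, suppose that $A$ is central and that $\cH_A(\rho)\to0$ as $\lambda\to0$. Then the left side tends to zero for $t=o(\lambda^{-1-\kappa})$ in the setting of Theorem \ref{LocalThm}, and for $t=o(\lambda^{-3/2}/\log(1/\lambda))$ in the setting of Theorem \ref{TwoThm}.
\end{theorem}

\begin{proof}
The second inequality follows from
\begin{equation*}
\cH_A(\rho(t))-\cH_A(\rho)=\vol^{-1}\Tr\big(\rho(A(t)-A)\big).
\end{equation*}
The first inequality holds for an arbitrary state, which we again call $\rho$. We adapt the proof of the quantum Marton inequality of De Palma, Marvian, Trevisan, and Lloyd \cite{DMTL}.

Diagonalizing each $a(k)$ gives modes $d_1,\dots,d_M$, with $M=n\vol$. In the Jordan-Wigner representation of these modes, $\rho_A=\pi_1\otimes\dots\otimes\pi_M$ with diagonal factors. Let $\rho_l$ be the tensor product of the marginal of $\rho$ on the first $l$ factors with $\pi_{l+1}\otimes\dots\otimes\pi_M$. Thus $\rho_0=\rho_A$ and $\rho_M=\rho$. The relative entropies of $\rho_l$ with respect to $\rho_{l-1}$ add up to $\vol\cH_A(\rho)$. By Pinsker's inequality,
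\begin{equation}\label{Pinsker}
\sum_{l=1}^M\big(\Tr|\rho_l-\rho_{l-1}|\big)^2\leq2\vol\,\cH_A(\rho).
\end{equation}

The operator $T=[O,d_l]$ is a combination of the bounded, local, odd operators $[O,c_{x\sigma}]$, with a coefficient vector of unit $\ell^2$ norm. Odd operators with disjoint supports anticommute, so $\|T\|^2\leq\|T^*T+TT^*\|\lesssim1$. Let $\g,\g'$ be the two Majorana operators of the mode $d_l$, and set
\begin{equation*}
O^{(l)}=\tfrac14\big(O+\g O\g+\g'O\g'+\g\g'O\g'\g\big).
\end{equation*}
Then $\|O-O^{(l)}\|\lesssim1$. Since $O$ is even, $O^{(l)}$ is a combination of products $O_<O_>$ of monomials in the modes before and after $l$.

Each such product has the same expectation in $\rho_l$ and in $\rho_{l-1}$. Indeed, if $O_>$ is odd, both expectations vanish, and if $O_>$ is even, the product acts trivially on the $l$-th factor. Therefore
\begin{equation*}
\big|\Tr\big((\rho-\rho_A)O\big)\big|=\Big|\sum_l\Tr\big((\rho_l-\rho_{l-1})(O-O^{(l)})\big)\Big|\lesssim\sum_l\Tr|\rho_l-\rho_{l-1}|.
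\end{equation*}
By Cauchy-Schwarz and \eqref{Pinsker}, the right side is $\lesssim\vol\,\cH_A(\rho)^{1/2}$.
\end{proof}

\begin{rem}\label{FinalRem}
We do not claim that the exponent $\frac32$ is optimal. It is natural to conjecture that the term $\lambda^{3/2}t$ in \eqref{TwoBd} can be removed, up to logarithmic factors. This would give the kinetic time $\lambda^{-2}$ as a lower bound on the lifetime in every state, and it remains open. The restriction in our argument comes from Lemma \ref{Parts}, which uses the cancellations of the free dynamics only on intervals of length $1/\lambda$. On longer intervals, the free dynamics is no longer a good approximation for all states, as Theorem \ref{HubThm} shows.
\end{rem}

\end{document}
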